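\documentclass[12pt,letterpaper,aps,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\vol}{{\rm vol}}
\begin{document}

\title{\bf Selection rules and bounds for axionic radiation from cosmic superstrings in warped compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the axionic radiation of F-strings, D-strings and D3-branes wrapped on two-cycles, as they oscillate in the non-compact dimensions of a warped type IIB compactification. We first show that such a string couples to a massless axion only through the periods of closed two-forms over the wrapped cycle, whatever compensating fields the axion's wave-function contains. The Ramond-Ramond emission of FD-strings in a Klebanov-Strassler throat, left undetermined by Gwyn, Sakellariadou and Sypsas, therefore vanishes at every frequency. We then compute the power for homologically non-trivial cycles, without expanding in the warp factor or the flux. On average over the relative orientation of left- and right-movers, a D3-brane on a holomorphic curve emits at least one sixth as much power in axions as in gravitons, and this constant is optimal. For such a string, of tension $T$, warping can raise the ratio at most as $1/(GT)$. This rate is attained in the decoupling limit of every throat formed by D3-branes on a resolved Calabi-Yau cone. We obtain explicit coefficients, including bounds for cones whose resolved metric is unknown.
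\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brane inflation typically ends with the production of cosmic superstrings~\cite{ST,CMP}. If inflation takes place in a warped throat~\cite{KKLMMT}, their tension is red-shifted into the observationally allowed range. The gravitational-wave signal of such strings is usually computed as if their loops lost energy to gravitons alone. String compactifications also contain light axions, however, and a loop that prefers to emit axions has a shorter life and leaves a weaker signal. One therefore needs to know which strings emit axions, and how strongly.

Firouzjahi~\cite{Firouzjahi} argued that for a D-string at a point with warp factor $h\ll1$, the ratio of Ramond-Ramond (RR) to gravitational power contains a factor $h^{-4}$. Gwyn, Sakellariadou and Sypsas~\cite{GSS} objected that the relevant two-form is removed by the orientifold projection, so that neither F- nor D-strings can radiate in this way. For FD-strings, described as D3-branes on a two-sphere in the throat~\cite{FLT}, they excluded Neveu-Schwarz--Neveu-Schwarz (NS-NS) emission. They could not determine the RR emission, because the warped wave-functions of the non-universal axions were unknown.

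Those wave-functions were later constructed by Frey and Roberts~\cite{FR}, and the full warped kinetic terms were derived by Martucci~\cite{Martucci}. In a separate development, the charge-to-tension ratios of supersymmetric axionic strings have been bounded using four-dimensional supergravity~\cite{LMMV,ERRT}, and their tensions have been estimated in warped geometries~\cite{Benabou,Reece}. To our knowledge, the radiation problem of Ref.~\cite{GSS} has remained unsolved. Here we solve it, both for the strings considered there and for D3-branes on arbitrary two-cycles.

The argument has two parts. In Section~\ref{couplings} we find the complete linear coupling of these strings to any massless axion. The derivation needs no explicit wave-function and allows a varying axio-dilaton. In Section~\ref{radiation} we compute the radiated power, bound it from both sides, and study it in conical throats. Our conclusions follow.

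\section{Couplings of cosmic superstrings to axions}
\label{couplings}

We begin by describing the backgrounds and the strings. We then constrain the axionic wave-functions and evaluate the string action on them. Throughout we use two-derivative supergravity and treat the strings as classical probes. We work in Einstein frame with $2\pi\sqrt{\alpha'}=1$.

\subsection{Warped compactifications and their strings}

The background metric is
\be
ds^2=\Psi^2e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+e^{-2A(y)}g_{mn}dy^mdy^n~,
\label{metric}
\ee
on ${\mathbb R}^{1,3}\times X$, where $\Psi$ is a constant. The fluxes $H_3=dB_2$, $F_3=dC_2$ and $\tilde F_5=dC_4+C_2\wedge H_3$ are Poincar\'e invariant. Away from the space-filling branes they obey
\be
dH_3=dF_3=0~,\qquad d\tilde F_5=F_3\wedge H_3~.
\label{bianchi}
\ee
The pair $(H_3,F_3)$ is a doublet of $SL(2,{\mathbb Z})$. We assume that the monodromy group of this doublet fixes no non-zero vector. This holds in every O3/O7 compactification~\cite{DRS,GKP}, where the orientifold acts as $-1$. It also holds in any F-theory vacuum with two mutually non-local seven-branes. In this section $g_{mn}$ need not be Calabi-Yau, and $\tau=C_0+ie^{-\Phi}$ may vary.

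An F- or D-string has world-sheet $\Sigma\times\{y\}$, with $\Sigma\subset{\mathbb R}^{1,3}$. A wrapped D3-brane has world-volume $\Sigma\times C$, where $C\subset X$ is a closed connected surface. Its action is
\be
S=-2\pi\int\sqrt{-\det(g_{10}+e^{-\Phi/2}\cF)}
+2\pi\int\Big(C_4+C_2\wedge\cF+\tfrac12C_0\,\cF\wedge\cF\Big)~,
\label{action}
\ee
where $\cF$ is the sum of $B_2$ and the world-volume field strength. We take
\be
\cF=\Psi^2E\,\vol_\Sigma+f(y)\,\vol_C~,
\ee
with $E$ constant and the area forms defined by $\eta$ and $g$.

Suppose that the straight string solves the equations of motion. Then so does $\Sigma\times C$ for every extremal surface $\Sigma$. Indeed, the equations along $X$ and those for the gauge field do not involve the shape of $\Sigma$. The background fluxes exert no force along ${\mathbb R}^{1,3}$, so the remaining equation sets the mean curvature of $\Sigma$ to zero. Varying Eq.~(\ref{action}) with respect to $\eta_{\mu\nu}$ gives the Nambu-Goto stress tensor, with tension
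\be
T=2\pi\Psi^2\int_C e^{4A}\left(\frac{e^{-4A}+e^{-\Phi}f^2}{e^{4A}-e^{-\Phi}E^2}\right)^{1/2}\vol_C
\ \geq\ 2\pi\Psi^2|C|~.
\label{tension}
\ee
Here $|C|$ is the area in the metric $g$, and equality holds when $\cF=0$. The FD-strings of Refs.~\cite{FLT,GSS} are of this product form, with $C$ a two-sphere inside the $S^3$ at the tip of the Klebanov-Strassler (KS) throat~\cite{KS}.

\subsection{Axionic wave-functions}

By an axion we mean a massless scalar $\phi(x)$ with the following two properties. Its linearized ten-dimensional mode is local in $\phi$ and Lorentz covariant. When $\phi$ is constant, the mode leaves the metric, $\tau$ and the field strengths unchanged. The axions descending from $C_4$, $C_2$ and $B_2$ are all of this kind~\cite{FR}. The field $C_0$, which is normally stabilized by the flux, is not.

The amplitude for emitting $\phi$ is the first variation of the string action under this mode, evaluated with $\Box\phi=0$. The mode must be built from $\eta$, $\epsilon$ and the tensors $\partial_{\mu_1}\cdots\partial_{\mu_k}\phi$ with $k\geq1$, which are symmetric and traceless. These yield no scalar. The only differential forms they yield are $d\phi$ and $\star d\phi$, and the only symmetric two-tensor is $\partial_\mu\partial_\nu\phi$. (Here $\star$ is the four-dimensional Hodge star.) A term proportional to $\partial_\mu\partial_\nu\phi$ in the metric is removed by a diffeomorphism $x^\mu\to x^\mu+\chi(y)\partial^\mu\phi$. The most general mode is thus
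\begin{align}
\delta(ds^2)&=2\,\partial_\mu\phi\,\xi_m\,dx^\mu dy^m~,&\delta\tau&=0~,\nonumber\\
\delta H_3&=d\phi\wedge\alpha_B+\lambda_B\star d\phi~,&
\delta F_3&=d\phi\wedge\alpha_C+\lambda_C\star d\phi~,\nonumber\\
\delta\tilde F_5&=d\phi\wedge\alpha_4+\star d\phi\wedge\gamma~.
\label{mode}
\end{align}
The coefficients are forms on $X$: $\lambda_{B,C}$ are functions, $\xi$ is a one-form, $\alpha_{B,C}$ and $\gamma$ are two-forms, and $\alpha_4$ is a four-form. All the compensators of Refs.~\cite{FTUD,FR} are contained in them.

\subsection{Constraints from the Bianchi identities}

Let us insert Eq.~(\ref{mode}) into Eq.~(\ref{bianchi}) and sort the terms by their number of external legs. Since $d\star d\phi=0$, the three-form identities give $d\alpha_{B,C}=0$ and $d\lambda_{B,C}=0$. The doublet $(\lambda_B,\lambda_C)$ is then constant on the complement of the branes, which is connected. It must be invariant under the monodromy, and so it vanishes.\footnote{This step fails in the non-compact KS geometry, where a constant $\lambda_C$ is allowed. It gives the axion of Gubser, Herzog and Klebanov~\cite{GHK}, which does couple to D-strings.} The variation of $F_3\wedge H_3$ now has only one external leg. The part of $d\,\delta\tilde F_5$ with three external legs is $-\star d\phi\wedge d\gamma$, which must therefore vanish. We have found that
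\be
\lambda_B=\lambda_C=0~,\qquad d\alpha_B=d\alpha_C=d\gamma=0~.
\label{closed}
\ee

\subsubsection{F- and D-strings}

On ${\mathbb R}^{1,3}\times\{y\}$, Eqs.~(\ref{mode}) and (\ref{closed}) show that the perturbations of the metric, $\tau$, $H_3$ and $F_3$ all restrict to zero. Hence $\delta B_2$ and $\delta C_2$ are pure gauge there, and $\delta S=0$. This confirms the conclusion of Ref.~\cite{GSS} for these strings. It also shows that the compensators generate no derivative coupling, and it removes the restriction to constant $\tau$.

\subsubsection{Wrapped D3-branes}

Now restrict all fields to ${\mathbb R}^{1,3}\times C$. Any form with more than two internal legs vanishes there, so $H_3$, $C_2\wedge\delta H_3$ and $\alpha_4$ drop out, and $\delta\tilde F_5=d\,\delta C_4$. Define a two-form $c(x)$ by $dc=\star d\phi$. Up to gauge transformations, which leave Eq.~(\ref{action}) invariant,
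\be
\delta B_2=\phi\,\alpha_B~,\qquad\delta C_2=\phi\,\alpha_C~,\qquad\delta C_4=c\wedge\gamma~.
\ee
There are four contributions to $\delta S$.
\begin{itemize}
\item The matrix in the determinant is block diagonal with respect to $\Sigma$ and $C$. The perturbation $\xi$ is off-diagonal, so it does not contribute at first order.
\item The perturbation $\delta C_4$ contributes $2\pi\int_\Sigma c\int_C\gamma$.
\item The perturbation $\delta C_2$ contributes $2\pi\Psi^2E\int_\Sigma\phi\,\vol_\Sigma\int_C\alpha_C$.
\item The perturbation $\delta B_2$ shifts $f$. It contributes $\int_\Sigma\phi\,\vol_\Sigma\int_CD\,\alpha_B$, where $D$ is the derivative of the Lagrangian density with respect to $f$. The equation of motion for the components of the gauge field along $C$ is $dD=0$, so $D$ can be taken outside the integral.
\end{itemize}
Adding these, we obtain
\be
\delta S=e_\phi\int_\Sigma c+s_\phi\int_\Sigma\phi\,\vol_\Sigma~,
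\label{coupling}
\ee
where
\be
e_\phi=2\pi\int_C\gamma~,\qquad
s_\phi=D\int_C\alpha_B+2\pi\Psi^2E\int_C\alpha_C~.
\label{periods}
\ee
No expansion in derivatives of $\phi$, in the warp factor or in the flux has been made. Note that $D=E=0$ when $\cF=0$, so that $s_\phi=0$ in that case.

\subsubsection{FD-strings in a Klebanov-Strassler throat}

The two-sphere wrapped by an FD-string bounds a ball in the $S^3$ at the tip, which we take to be free of seven-branes. By Eq.~(\ref{closed}) and Stokes' theorem, all three periods in Eq.~(\ref{periods}) vanish. Therefore
\be
\delta S=0
\label{FDzero}
\ee
for every axion, all F- and D-string charges, and every Nambu-Goto motion.

It was suggested in Ref.~\cite{GSS} that modes of $C_2$ and $C_4$ along the area form of this sphere might survive the orientifold and be radiated. The area form has a non-zero period, so it does not extend to a closed form on the ball. No axion has such a wave-function, whatever its parity.

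\subsection{Summary}

A brane on a trivial cycle is expected to carry no axionic charge. The calculation above establishes the stronger statement that it has no linear coupling to axions at all. For the strings considered here:
\begin{itemize}
\item F-strings, D-strings and KS FD-strings emit neither RR nor NS-NS axions, at any frequency;
\item a general wrapped D3-brane radiates only through the two constants in Eq.~(\ref{periods}), which are periods of closed forms.
\end{itemize}

\section{Axionic and gravitational radiation in warped backgrounds}
\label{radiation}

We turn to cycles with non-zero periods. From now on we consider warped Calabi-Yau compactifications with constant $\tau$ and imaginary self-dual flux $G_3$, in the setting of Section 2 of Ref.~\cite{Martucci}. The K\"ahler form is $J$, and integrals are taken over the orientifold quotient $X$. Then
\be
\cV\equiv\int_Xe^{-4A}\,\vol_X~,\qquad\Psi^2=\frac{M_{\rm P}^2}{4\pi\cV}~,\qquad M_{\rm P}^{-2}=8\pi G~.
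\label{planck}
\ee

\subsection{The radiated power}

We use the standard method for periodic loops~\cite{VV1,Burden,VV2}. A loop of invariant length $L$, in its rest frame, is given by
\be
x^\mu=\tfrac12\,[a^\mu(t-\sigma)+b^\mu(t+\sigma)]~,
\ee
with $a'$ and $b'$ null. It radiates at the frequencies $\omega_n=4\pi n/L$. For a null wave vector $k$ of this frequency, define
\be
U^\mu=\int_0^Ldu\,a'^\mu e^{-ik\cdot a/2}~,\qquad
W^\mu=\int_0^Ldv\,b'^\mu e^{-ik\cdot b/2}~.
\ee
These obey $k\cdot U=k\cdot W=0$. Let the indices $1,2$ label the spatial directions transverse to $k$.

A canonically normalized field with linear source $j$ carries off the power $\omega_n^2|j_n(k)|^2/8\pi^2$ per unit solid angle, where $j_n(k)$ is the Fourier amplitude of the source averaged over a period. The stress tensor has amplitude $TU^{(\mu}W^{\nu)}/L$. For a plane wave one may take $c=\pm\phi\,dx^1\wedge dx^2$. Up to signs, the two terms in Eq.~(\ref{coupling}) then have amplitudes
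\be
\frac{e_\phi}{2L}(U_1W_2-U_2W_1)~,\qquad\frac{s_\phi}{2L}(U_1W_1+U_2W_2)~.
\ee
For the second we used $\vol_\Sigma=-\frac12a'\cdot b'\,dt\,d\sigma$ and transversality.

Choose an orthonormal basis of axions which begins with a basis of the $C_4$ axions. For these, $\alpha_{B,C}$ are exact~\cite{FR}, so $s_\phi=0$. For the others $e_\phi=0$, as we show in the next subsection. Writing $Q^2=\sum_\phi e_\phi^2$ and ${\cal S}^2=\sum_\phi s_\phi^2$, we find
\begin{align}
\frac{dP_{{\rm ax},n}}{d\Omega}&=\frac{\omega_n^2}{32\pi^2L^2}\Big[Q^2|U_1W_2-U_2W_1|^2+{\cal S}^2|U_1W_1+U_2W_2|^2\Big]~,\label{Pax}\\
\frac{dP_{{\rm g},n}}{d\Omega}&=\frac{GT^2\omega_n^2}{2\pi L^2}\Big[|U_1W_1-U_2W_2|^2+|U_1W_2+U_2W_1|^2\Big]~.\label{Pg}
\end{align}
The term ${\cal S}^2$ is absent if $\cF=0$ or $h^{1,1}_-=0$.

These formulae hold for each loop. To separate the properties of the compactification from the shape of the loop, we average over the loops $(a,Rb)$ with $R\in O(3)$. This average is invariant under the group $O(2)$ that fixes $k$, so $\langle W_i\bar W_j\rangle=\frac12\delta_{ij}\langle|W_1|^2+|W_2|^2\rangle$. Each of the four squared moduli in Eqs.~(\ref{Pax}) and (\ref{Pg}) therefore has the same average. It follows that
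\be
\cR\equiv\frac{\langle P_{\rm ax}\rangle}{\langle P_{\rm g}\rangle}=\frac{Q^2+{\cal S}^2}{32\pi GT^2}~.
\label{ratio}
\ee
The same ratio holds in each harmonic and each direction. It applies to any population of loops whose left- and right-movers have random relative orientation and handedness.

\subsection{The axionic charge}

We need the following result of Martucci (Eqs.~(2.38), (2.41) and (2.45) of Ref.~\cite{Martucci}), which agrees with the direct reduction of Ref.~\cite{FR}. For a harmonic $(1,1)$-form $\omega$ that is even under the orientifold, let $\Lambda_\omega$ be the $(1,0)$-form solving $\Delta\Lambda_\omega=-2*(\omega\wedge G_3)$. Here $*$ and $\Delta$ are the Hodge star and Laplacian of $g$. Define
\be
\cK(\omega,\omega')=\int_Xe^{-4A}\omega\wedge*\omega'
+\frac{1}{2\,{\rm Im}\,\tau}\,{\rm Re}\int_X\bar\partial\Lambda_\omega\wedge*\partial\bar\Lambda_{\omega'}~.
\label{K}
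\ee
The second term is non-negative for $\omega=\omega'$. In an integral basis $\omega_a$, the $C_4$ axions $\theta_a\simeq\theta_a+1$ have the Lagrangian
\be
{\cal L}=-\pi\Psi^2(\cK^{-1})^{ab}\,\partial_\mu\theta_a\,\partial^\mu\theta_b~.
\label{kinetic}
\ee
We assume that $\cK$ is positive definite, as it must be in a vacuum without ghosts.

The coupling $e_\phi\int_\Sigma c$ makes a canonically normalized axion wind by $\pm e_\phi$ around the string. In ten dimensions, the Gauss law for $\tilde F_5$ shows that $\theta_a$ winds by $n_a=\int_C\omega_a$, while the two-form axions do not wind. Thus $(e_\phi)$ is the vector $(n_a)$ expressed in an orthonormal basis. In particular, $e_\phi$ vanishes for axions orthogonal to the $\theta_a$. Its length follows from Eq.~(\ref{kinetic}):
\be
Q^2=2\pi\Psi^2\,n_a(\cK^{-1})^{ab}n_b=2\pi\Psi^2\,\max_{\omega\neq0}\frac{\big(\int_C\omega\big)^2}{\cK(\omega,\omega)}~.
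\label{Q}
\ee
The second equality is the Cauchy-Schwarz inequality for $\cK$. Equations~(\ref{Pax}) and (\ref{Q}) give the power radiated into all the $C_4$ axions, universal and non-universal, with the warping and the flux fully included.

\subsection{Constraints on the ratio of powers}

\subsubsection{The universal axion and a lower bound}

The flux is primitive, $J\wedge G_3=0$, so $\Lambda_J=0$. Moreover, the pointwise inner product $\langle J,\omega\rangle$ is constant when $\omega$ is harmonic. Hence
\be
\cK(J,\omega)=\cV\,\langle J,\omega\rangle~,\qquad\cK(J,J)=3\cV~.
\ee
The primitive forms $\omega_0$ are thus $\cK$-orthogonal to $J$ for any warp factor and flux, and Eq.~(\ref{Q}) splits into two pieces:
\be
Q^2=\frac{M_{\rm P}^2}{2\cV}\left[\frac{\big(\int_CJ\big)^2}{3\cV}+\max_{\omega_0\neq0}\frac{\big(\int_C\omega_0\big)^2}{\cK(\omega_0,\omega_0)}\right]~.
\label{split}
\ee
The first piece belongs to the universal axion, $\delta C_4\propto J\wedge J$. Although this four-form has only internal legs, self-duality of $\tilde F_5$ supplies a component $\star d\phi\wedge\gamma$, and so a wrapped D3-brane can source it.

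Set $T_0=2\pi\Psi^2|\int_CJ|$. By Eq.~(\ref{tension}) and Wirtinger's inequality $|\int_CJ|\leq|C|$, we have $T_0\leq T$. Equations~(\ref{planck}), (\ref{ratio}) and (\ref{split}) then give
\be
\cR_{\rm universal}=\frac16\left(\frac{T_0}{T}\right)^2\leq\frac16~.
\label{universal}
\ee
Emission of the universal axion is therefore never enhanced by warping.

If $C$ is a holomorphic curve and $\cF=0$, then $T=T_0$. The remaining axions add a non-negative amount, so
\be
\cR\geq\frac16~.
\label{lower}
\ee
Equality holds exactly when $C$ has no primitive periods. This is automatic if $h^{1,1}_+=1$, so the constant cannot be improved. The corresponding inequality $Q^2M_{\rm P}^2\geq\frac23T^2$ is known for homogeneous K\"ahler potentials, such as the unwarped one~\cite{LMMV,ERRT}. Equation~(\ref{split}) shows that it survives arbitrary classical warping and flux.

\subsubsection{An upper bound}

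Let ${\cal U}$ be a tubular neighbourhood of $C$ on which $e^{-4A}>0$. Let $\rho_4$ be a closed four-form that is supported in ${\cal U}$ and Poincar\'e dual to $C$. We assume that
\be
\int_{X\setminus{\cal U}}e^{-4A}|\omega|^2\,\vol_X\geq0
\label{positive}
\ee
for all the harmonic forms $\omega$ above. This can fail only if the regions near the orientifold planes, where $e^{-4A}$ is formally negative, dominate the bulk. The flux term in Eq.~(\ref{K}) is non-negative, so
\be
\Big(\int_C\omega\Big)^2=\Big(\int_{\cal U}\omega\wedge\rho_4\Big)^2
\leq\int_{\cal U}e^{-4A}|\omega|^2\int_{\cal U}e^{4A}|\rho_4|^2
\leq\cK(\omega,\omega)\int_{\cal U}e^{4A}|\rho_4|^2~.
\ee
Define $V_\perp=|C|\big/\int_{\cal U}e^{4A}|\rho_4|^2$. Equations~(\ref{tension}) and (\ref{Q}) imply $Q^2\leq T/V_\perp$. Whenever ${\cal S}=0$, and in particular for $\cF=0$, we conclude that
\be
\cR\leq\frac{1}{32\pi V_\perp\,GT}~.
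\label{upper}
\ee
For ${\cal S}\neq0$ the same bound applies to the power in $C_4$ axions.

The inequality holds for any choice of $\rho_4$. To interpret $V_\perp$, suppose that the tube is a product $C\times B$ and that $A$ depends only on $B$. The choice $\rho_4\propto e^{-4A}\vol_B$ gives $V_\perp=\int_Be^{-4A}\vol_B$, the ten-dimensional volume of the cross-section. Likewise, a tube whose proper radius $\varrho$ is small compared with the local scales of the geometry gives $V_\perp\simeq\pi^2\varrho^4/2$. One can thus take $V_\perp\gtrsim1$ wherever supergravity describes the neighbourhood of the string.

For $\cF=0$ we have $GT=|C|/16\pi\cV$. Also, $|C|$ is $h^2$ times the ten-dimensional area of the cycle, where $h^2$ is the mean of $e^{2A}$ over it. At fixed $\cV$ and fixed local geometry, $\cR$ can therefore grow at most as $h^{-2}$. The $h^{-4}$ enhancement cannot be recovered by replacing the D-string with such a wrapped brane.

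\subsection{Radiation in conical throats}

We now show that the growth allowed by Eq.~(\ref{upper}) occurs. Consider $N$ space-filling D3-branes at points $y_I$ of a crepant resolution $Y$ of a Calabi-Yau cone with smooth link, with no three-form flux. We work in the decoupling limit of Ref.~\cite{MZ}, in which
\be
e^{-4A(y)}=\sum_{I=1}^N{\cal G}(y,y_I)~,\qquad-\nabla^2{\cal G}=\delta~,
\ee
and ${\cal G}$ decays at infinity. In this limit Eqs.~(\ref{kinetic}) and (\ref{Q}) hold with
\be
\cK(\omega,\omega')=\int_Ye^{-4A}\omega\wedge*\omega'~.
\ee
The forms $\omega$ range over the derivatives of $J$ with respect to the K\"ahler class (Eqs.~(2.19), (2.27) and (3.7) of Ref.~\cite{MZ}). We compute $Q^2/T$ in this limit and insert it into Eq.~(\ref{ratio}). Applying the result to a compact model presumes that the local axions remain massless there.

\subsubsection{A formula for all resolved cones}

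Each K\"ahler class on $Y$ contains a unique Ricci-flat metric asymptotic to the given cone~\cite{vC,Goto,CH}. It approaches the cone metric, with derivatives, as $O(r^{-\delta})$ for any $\delta<2$. We fix $\delta\in(1,2)$.

Let $Z$ be the lift to $Y$ of the real holomorphic vector field $r\partial_r$. The Reeb field, obtained by applying the complex structure to $Z$, preserves the cone metric. By uniqueness it is Killing on $Y$. Since $b_1(Y)=0$, it has a moment map $\mu$, with $Z=\nabla\mu$. The holomorphic three-form has weight $3$ under $Z$, so
\be
\nabla^2\mu=6~.
\label{lap}
\ee

Now multiply $J$ by a constant and undo the effect on the cone with the flow of $Z$. By uniqueness, the result is the Ricci-flat metric in the rescaled K\"ahler class. The derivative of this family,
\be
\omega_*=J-\tfrac12{\cal L}_ZJ~,
\ee
is therefore one of the allowed forms. It lies in the class of $J$ and corresponds to the Hermitian tensor $g-\nabla\nabla\mu=O(r^{-\delta})$. Using Eq.~(\ref{lap}),
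\be
|\omega_*|^2=\tfrac12|g-\nabla\nabla\mu|^2=\tfrac12\big(|\nabla\nabla\mu|^2-6\big)~.
\ee
Because $Y$ is Ricci-flat and $\nabla^2\mu$ is constant, Bochner's formula reads $\frac12\nabla^2|\nabla\mu|^2=|\nabla\nabla\mu|^2$. Thus
\be
w\equiv\mu-\tfrac12|\nabla\mu|^2\qquad\mbox{satisfies}\qquad-\nabla^2w=2|\omega_*|^2~.
\label{w}
\ee

Compare $w$ with $u(y)=\int_Y{\cal G}(y,y')|\omega_*|^2(y')\,\vol_Y$, which is $O(r^{2-2\delta})$. We have $\nabla w=(g-\nabla\nabla\mu)\cdot\nabla\mu=O(r^{1-\delta})$, so $w-2u$ is a harmonic function of sublinear growth. On a complete manifold with non-negative Ricci curvature, such a function is constant~\cite{CY}. We fix the additive constant in $\mu$ by requiring $w\to0$ at infinity. Then $w=2u>0$, and
\be
\cK(\omega_*,\omega_*)=\sum_Iu(y_I)=\frac12\sum_Iw(y_I)~.
\label{norm}
\ee

Let $C$ be any compact holomorphic curve in $Y$, with $\cF=0$. Then $\int_C\omega_*=|C|$ and $T=2\pi\Psi^2|C|$. Using $\omega_*$ as a trial form in Eq.~(\ref{Q}), we obtain
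\be
\cR\ \geq\ \frac{|C|}{16\pi\,GT\,\sum_Iw(y_I)}~,
\label{throat}
\ee
with equality when $b_2(Y)=1$. The function $w$ is bounded, and $|C|/\sup w$ does not change when the K\"ahler class is rescaled. Hence $\cR\geq{\rm const}/(NGT)$ for every arrangement of the branes, with a positive constant that does not depend on the size of the resolution.

For branes at the bottom of the throat, Eq.~(\ref{throat}) can be used without knowing the metric. We always have $w\leq\mu$, with equality at the zeros of $Z$. The exceptional set is compact and invariant under the flow of $Z=\nabla\mu$, so the maximum of $\mu$ on it is attained at such a zero. It remains to find the additive constant in $\mu$.

Let $V(m)$ be the volume of the region $\mu<m$. The divergence theorem and the co-area formula give, for large $m$,
\be
6V=\int_{\mu=m}|\nabla\mu|~,\qquad V'=\int_{\mu=m}|\nabla\mu|^{-1}~.
\ee
The average of $w$ over the level set, with weight $|\nabla\mu|^{-1}$, is therefore $m-3V/V'$. If $V$ is proportional to $(m-m_0)^3+O(m)$, this average tends to $m_0$. Our normalization is thus
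\be
m_0=0~.
\label{mzero}
\ee
The function $V$ can be found from the K\"ahler class alone by the Duistermaat-Heckman theorem~\cite{DH}.

\subsubsection{The resolved conifold}

The metric is~\cite{PT}
\be
ds^2=\frac{d\rho^2}{\kappa}+\frac{\kappa\rho^2}{9}e_\psi^2+\frac{\rho^2}{6}d\Omega_1^2+\frac{\rho^2+6a^2}{6}d\Omega_2^2~,\qquad
\kappa=\frac{\rho^2+9a^2}{\rho^2+6a^2}~,
\ee
where $e_\psi=d\psi+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2$ and $a$ is the resolution parameter. The Reeb field is $3\partial_\psi$, so $\mu=\frac12\rho^2+{\rm const}$ and $|\nabla\mu|^2=\kappa\rho^2$. This gives $w=9a^4/(\rho^2+6a^2)$. The exceptional sphere has $|C|=4\pi a^2$, and $b_2=1$. Therefore
\be
\cR=\frac{1}{6\,GT}\left[\sum_I\frac{1}{1+\rho_I^2/6a^2}\right]^{-1}\ \geq\ \frac{1}{6N\,GT}~,
\label{conifold}
\ee
with equality when all the branes lie on the sphere. These are the global strings of Ref.~\cite{KMRW}, where the decay constant was estimated. The kinetic term for this example was worked out in Ref.~\cite{MZ}. For $N=10^3$ and $GT=10^{-10}$, Eq.~(\ref{conifold}) gives $\cR>10^6$.

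\subsubsection{Del Pezzo throats}

Let $Y$ be the canonical bundle over a del Pezzo surface $S$ that admits a K\"ahler-Einstein metric, with any K\"ahler class. The Reeb field rotates the fibres with weight $3$ and vanishes on $S$, where $\mu$ takes a constant value $\mu_0$. The moment map of the unit-weight circle action is $\nu=(\mu-\mu_0)/3$.

By the Duistermaat-Heckman theorem, the reduced space at level $\nu$ is $S$ with K\"ahler class $J+2\pi\nu c_1$, where $c_1=c_1(S)$. In terms of intersection numbers on $S$,
\be
\frac{dV}{d\nu}=\pi(J+2\pi\nu c_1)^2=4\pi^3c_1^2\left(\nu+\frac{J\cdot c_1}{2\pi c_1^2}\right)^2+{\rm const}~.
\ee
Equation~(\ref{mzero}) then gives $\mu_0=3\,J\cdot c_1/(2\pi c_1^2)$. For branes anywhere on $S$ and any holomorphic curve $C\subset S$, we find
\be
\cR\ \geq\ \frac{1}{24N\,GT}\,\frac{c_1^2\,(J\cdot C)}{J\cdot c_1}~.
\label{dP}
\ee
For general $S$ the Ricci-flat metric is not known explicitly, and we have not needed it. For a line in ${\mathbb P}^2$ the bound is an equality, $\cR=1/(8NGT)$.

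As a check, Calabi's metric on the canonical bundle of ${\mathbb P}^2$ has $\mu=r^2/2$ and $|\nabla\mu|^2=r^2(1-r_0^6/r^6)$, and a line has area $\pi r_0^2$. Thus $w=r_0^6/2r^4$, which equals $|C|/2\pi$ on ${\mathbb P}^2$, in agreement with the formula for $\mu_0$.

\section{Conclusions}

We have asked which cosmic superstrings in a warped compactification radiate axions, and with what power. In the first part of the article we showed that Lorentz invariance and the Bianchi identities reduce the whole linear coupling to periods over the wrapped cycle. This settles the case left open in Ref.~\cite{GSS}: FD-strings in a KS throat emit no RR axions, just as F- and D-strings emit none.

In the second part we computed the power for non-trivial cycles. For a D3-brane on a holomorphic curve with $\cF=0$, and under the positivity assumption (\ref{positive}) for the upper bound,
\be
\frac16\ \leq\ \frac{\langle P_{\rm ax}\rangle}{\langle P_{\rm g}\rangle}\ \leq\ \frac{1}{32\pi V_\perp GT}~.
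\ee
The lower bound is attained when there is a single K\"ahler modulus. The dependence of the upper bound on $GT$ is attained in resolved conical throats. Whether warping favours axionic radiation thus depends on the homology class of the string. In the KS throat it does not, while in a resolved throat with $NGT\ll1$ axions carry off far more energy than gravitons.

These results concern classical single-axion emission by strings that do not move in the internal space. Internal motion would pull back $\xi$ and $\alpha_{B,C}$ non-trivially, and we have not evaluated the resulting emission. We have also left out $\alpha'$ corrections and the emission of moduli or massive fields, including the light axions of Ref.~\cite{thraxion}. For charged strings, the probe approximation requires the logarithmic energy of the axion field, $(Q^2/4\pi)\ln(L/\ell_{\rm core})$, to be small compared with $T$. Finally, the bounds (\ref{lower}) and (\ref{upper}) are derived in the compact geometry, whereas Eqs.~(\ref{throat}), (\ref{conifold}) and (\ref{dP}) use the decoupling limit. We have not estimated the corrections from attaching the throat to a bulk.

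\end{document}
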